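\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\lev}{\mathrm{lev}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\begin{center}
{\bf\Large Sums of Squares and the Classification of\\[1mm]
Siegel Modular Threefolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

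Let $\Sp(4,\QQ)$ act from the right on row vectors, preserving the form
$\langle x,y\rangle=x_1y_3+x_2y_4-x_3y_1-x_4y_2$. Given $d\ge1$, put
$$
L=\ZZ e_1\oplus\ZZ e_2\oplus\ZZ e_3\oplus\ZZ\,de_4
$$
and write $L^\vee$ for the dual of $L$ under this form. The groups of
interest to us are
$$
\begin{array}{lcl}
\Gamma_{1,d}&=&\{M\in\Sp(4,\QQ);\ LM=L\},\\[1mm]
\Gamma_{1,d}(n)&=&\{M\in\Gamma_{1,d};\ L(M-\mathbf 1)\subset nL\},\\[1mm]
\Gamma^{\lev}_{1,d}(n)&=&\{M\in\Gamma_{1,d}(n);\ L^\vee(M-\mathbf 1)\subset L\}.
\end{array}
$$
They act on the Siegel space $\HH_2$ by fractional linear transformations. The
quotient $\cA_{1,d}(n)=\Gamma_{1,d}(n)\backslash\HH_2$ parametrizes
$(1,d)$-polarized abelian surfaces with a full level-$n$ structure, and
$\cA^{\lev}_{1,d}(n)=\Gamma^{\lev}_{1,d}(n)\backslash\HH_2$ records a canonical
level structure as well.

Hulek \cite{H2} proved two theorems on these threefolds, and we give short
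proofs of both. His main theorem says that $\cA_{1,d}(n)$ is of general type
when $n\ge4$ is prime to $d$. Our argument yields somewhat more.

\begin{theorem}\label{A}
The threefold $\cA_{1,d}(n)$ is of general type for all $d\ge1$ if $n\ge4$, and
for all $d\ge2$ if $n=3$.
\end{theorem}

This settles every case with $n\ge3$, because $\cA_{1,1}(3)$ is rational. The
case $d=1$ is due to Yamazaki \cite{Y}.

The proof in \cite{H2} starts from a product of translates of Igusa's form
$\Delta_{10}$. The weight of this product grows with $d$, so one has to show
that its vanishing order grows equally fast. This requires a comparison of the
cusps of $\Gamma_{1,d}$ with those of $\Sp(4,\ZZ)$ and a discussion of the
singularities of the Voronoi compactification (see also the remark at the end
of Section~\ref{gt}). We use instead one cusp form for $\Gamma_{1,d}$ of weight
at most $10$, which comes from writing $2d$ as a sum of squares. No estimate is
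then needed: \emph{every} cusp form for $\Gamma_{1,d}$ vanishes to order at
least $n$ along the whole boundary of \emph{any} smooth toroidal
compactification at level $n$.

The ingredients are known. Cusp forms of low weight were used to prove general
type by Gritsenko and Sankaran \cite{GS}. The closest precedent is the case
$d=n=3$, which Gritsenko and Hulek \cite[Theorem 3.1]{GH2} treated by means of
a lifted cusp form for $\Gamma_{1,3}$. The lifting is Gritsenko's \cite{G}, and
lifts of products of theta functions occur in \cite{GN}, \cite{GH1} and
\cite{GPY}. What we add is the observation that these tools deal with all $d$
at once. The construction of the cusp form is proved in full below.

\begin{theorem}[Hulek]\label{B}
Let $p$ be a prime which does not divide $n$. Then $n\ge5$ is necessary and
sufficient for the Voronoi compactification of $\cA^{\lev}_{1,p}(n)$ to be a
smooth variety with ample canonical bundle.
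\end{theorem}

In \cite{H2} this rests on a theorem of Weissauer and on a computation of the
normal bundles of the boundary surfaces. We deduce it from the earlier result
for principal polarizations (\cite{Bo}, \cite{H1}). The point is that the
compactification has $p+1$ rational maps to its principally polarized
counterpart, and at each point one of them is a local isomorphism.

\section{General type}\label{gt}

This section contains the proof of Theorem~\ref{A}. We write
$\ee(x)=e^{2\pi ix}$ and $(F|_kM)(\tau)=\det(C\tau+D)^{-k}F(M\tau)$ for
$M=\sm ABCD$. A modular form $F$ of weight $k$ is a \emph{cusp form} if the
Siegel operator $\Phi$ annihilates $F|_kM$ for all $M\in\Sp(4,\QQ)$.
Equivalently, only positive definite matrices $T$ occur in the Fourier
expansions $F|_kM=\sum a_M(T)\,\ee(\tr T\tau)$. Our cusp form is built from the
following Jacobi form.

\begin{lemma}\label{jacobi}
There are an integer $k>0$, with $k=10$ if $d=1$ and $k\le8$ if $d\ge2$, and a
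non-zero holomorphic function
\begin{equation}\label{exp}
\phi(u,z)=\sum_{m,r\in\ZZ,\ r^2<4dm}c(m,r)\,\ee(mu+rz)
\end{equation}
on $\HH_1\times\CC$, such that $|c(m,r)|$ is bounded by a polynomial in $m$ and
\begin{equation}\label{law}
\phi(Au,z/j)=j^k\,\ee(d\gamma z^2/j)\,\phi(u,z)
\end{equation}
for all $A=\sm\alpha\beta\gamma\delta\in\SL(2,\ZZ)$, where $j=\gamma u+\delta$.
\end{lemma}

\begin{proof}
Write $2d=a_1^2+\dots+a_t^2$ with positive integers $a_i$ as follows. For $d=1$
take $2=1+1$. For $d\ge2$, Lagrange's theorem expresses $2d-3$ as a sum of at
most four positive squares, and we add $1+1+1$. In this case $4\le t\le7$. Put
$k=12-t$.

With $s$ running through $\frac12+\ZZ$, consider Jacobi's series
$$
\vartheta(u,z)=\sum_s(-1)^{s-\frac12}\ee(\tfrac12s^2u+sz),\qquad
\eta(u)^3=\sum_s(-1)^{s-\frac12}s\,\ee(\tfrac12s^2u).
$$
The classical theta transformation formula says that $\vartheta/\eta^3$
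satisfies (\ref{law}) with $(k,d)$ replaced by $(-1,\frac12)$. As $\eta^{24}$
is a modular form of weight $12$, the non-zero function
$$
\phi=\eta^{24}\prod_{i=1}^t\frac{\vartheta(u,a_iz)}{\eta^3}
=(\eta^3)^{8-t}\prod_{i=1}^t\vartheta(u,a_iz)
$$
satisfies (\ref{law}). Multiplying out the eight series gives coefficients of
polynomial growth, and exponents
$$
m=\tfrac12(s_1^2+\dots+s_8^2),\qquad r=a_1s_1+\dots+a_ts_t
\qquad(s_i\in\tfrac12+\ZZ).
$$
These are integers, since odd squares are $1$ modulo $8$ and $\sum a_i$ is
even. Finally $r^2\le2d(s_1^2+\dots+s_t^2)<4dm$, by the Cauchy--Schwarz
inequality and because $t<8$.
\end{proof}

The next lemma is Gritsenko's lifting \cite{G}. For completeness we include a
proof, which follows the usual argument for the Maass lifting
(cf.\ \cite[\S\S4, 6]{EZ}).

\begin{lemma}\label{lift}
For $k$ as in Lemma~\ref{jacobi}, the group $\Gamma_{1,d}$ has a non-zero cusp
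form of weight $k$.
\end{lemma}

\begin{proof}
We use the coordinates $\tau=\sm u{dz}{dz}{dw}$ on $\HH_2$ and set
$$
F(u,z,w)=\sum_{a,l,m\ge1}\ \sum_{r\in\ZZ}a^{k-1}c(lm,r)\,
\ee\bigl(a(mu+rz+lw)\bigr).
$$
Here $mu+rz+lw=\tr T\tau$ for $T=\sm m{r/2d}{r/2d}{l/d}$. By (\ref{exp}) only
positive definite $T$ occur. The coefficients grow polynomially, so the series
converges absolutely and locally uniformly. The coefficient of $\ee(w)$ is
$\phi$, whence $F\ne0$.

\smallskip\noindent\emph{Generators.}
Let $x_1,\dots,x_4$ be the coordinates on $L$ with respect to
$e_1,e_2,e_3,de_4$. The group $\Gamma_{1,d}$ contains
$H=\SL(2,\ZZ)\times\SL(2,\ZZ)$, whose factors act on $(x_1,x_3)$ and on
$(x_2,x_4)$. It also contains the translation $U:z\mapsto z+1$, which acts on
$L$ by $x\mapsto(x_1,x_2,x_3+dx_2,x_4+x_1)$. We claim that $H$ and $U$ generate
$\Gamma_{1,d}$.

Let $M\in\Gamma_{1,d}$. An element of $H$ takes $e_3M$ to a vector $(a,b,0,0)$,
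and $\gcd(a,db)=1$ because $\langle e_3M,L\rangle=\ZZ$. We can therefore
continue
$$
(a,b,0,0)\xrightarrow{\ U\ }(a,b,db,a)\xrightarrow{\ H\ }(1,0,0,c)
\xrightarrow{\,U^{-c}\,}e_1\xrightarrow{\ H\ }e_3 .
$$
So we may assume $e_3M=e_3$, and then $e_1M=(1,*,*,*)$. An element of $H$ which
fixes $e_3$ takes this vector to $(1,0,0,*)$, and a power of $U$ takes it on to
$e_1$, again fixing $e_3$. Now $M$ fixes $e_1$ and $e_3$. It therefore
preserves their orthogonal complement and lies in $H$.

\smallskip\noindent\emph{Invariance.}
Clearly $F$ is invariant under $U$. The first factor of $H$ lies in a copy of
$\SL(2,\RR)$ which acts, in the notation of (\ref{law}), by
$$
(G|_kA)(u,z,w)=j^{-k}\,G(Au,\ z/j,\ w-d\gamma z^2/j).
$$
By (\ref{law}), $\Psi_\nu=\phi(u,\sqrt\nu z)\,\ee(\nu w)$ is invariant under
$\SL(2,\ZZ)$ for each $\nu\ge1$. If $al=\nu$, then
\begin{align*}
\nu^{k/2-1}\sum_{b=0}^{l-1}\Psi_\nu\big|_k\tfrac1{\sqrt\nu}\sm ab0l
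&=\frac{a^{k-1}}l\sum_{b=0}^{l-1}\phi\Bigl(\frac{au+b}l,az\Bigr)\ee(\nu w)\\
&=a^{k-1}\sum_{m,r}c(lm,r)\,\ee\bigl(a(mu+rz+lw)\bigr).
\end{align*}
Hence $F=\sum_\nu\nu^{k/2-1}\sum_A\Psi_\nu|_k(A/\sqrt\nu)$, where $A$ runs
through the integral matrices of determinant $\nu$ modulo left multiplication
by $\SL(2,\ZZ)$. Right multiplication permutes these classes, so $F$ is
invariant under the first factor of $H$. The second factor acts by the same
formula with $u$ and $w$ interchanged, and $F(u,z,w)=F(w,z,u)$. Thus $F$ is a
modular form for $\Gamma_{1,d}$.

\smallskip\noindent\emph{Cusps.}
Whether $\Phi(F|_kM)$ vanishes depends only on the $\Gamma_{1,d}$-orbit of the
line $\QQ e_4M^{-1}$. The group $H$ moves every rational line into
$\QQ e_3+\QQ e_4$, so it is enough to consider block diagonal $M$. For these,
$F|_kM$ again involves only positive definite $T$, and so $\Phi(F|_kM)=0$.
\end{proof}

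We shall use the following standard facts about a neat arithmetic group
$\Gamma\subset\Sp(4,\QQ)$ (\cite[Chapters III, IV]{AMRT}, \cite[\S3]{M}). Put
$t_B=\sm{\mathbf 1}B0{\mathbf 1}$. Every rational isotropic plane is of the form
$h=(\QQ e_3+\QQ e_4)M^{-1}$ with $M\in\Sp(4,\QQ)$, and we attach to it the
lattice
$$
N_\Gamma=\{B={}^tB;\ Mt_BM^{-1}\in\Gamma\}.
$$
\begin{enumerate}
\item[(a)] A toroidal compactification $X$ of $\Gamma\backslash\HH_2$ is covered
by the images of local isomorphisms $Y_h\to X$. The chart $Y_h$ is the interior
of the closure of $N_\Gamma\backslash\HH_2$ in a toric variety, whose fan
consists of cones of positive semi-definite matrices. Its boundary divisors
correspond to the rays. If $S\in N_\Gamma$ is the primitive generator of a ray,
then a character $\ee(\tr T\tau)$ has order $\tr TS$ along the corresponding
divisor.
\item[(b)] For suitable fans, $X$ is smooth and projective and the boundary $D$
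is a normal crossing divisor.
\item[(c)] On such an $X$ there is a line bundle $\cL$ with $K_X=3\cL-D$. A
modular form $F$ of weight $k$ is a section of $k\cL$, given on $Y_h$ by the
function $F|_kM$. A positive multiple of $\cL$ is the pullback of an ample
bundle on the Satake compactification, so $\cL$ is big.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{A}]
Since $n\ge3$, the group $\Gamma_{1,d}(n)$ is neat. Choose $X$ as in (b), and
let $F$ be the cusp form of Lemma~\ref{lift}. In all cases of the theorem its
weight satisfies $k<3n$.

Fix $M\in\Sp(4,\QQ)$. The element $Mt_BM^{-1}$ belongs to $\Gamma_{1,d}$,
resp.\ $\Gamma_{1,d}(n)$, exactly when $Mt_BM^{-1}-\mathbf 1$ maps $L$ into
$L$, resp.\ $nL$. This matrix is linear in $B$, and therefore
$$
N_{\Gamma_{1,d}(n)}=n\,N_{\Gamma_{1,d}}.
$$
Let $S\in N_{\Gamma_{1,d}(n)}$ generate a ray, and let $T$ occur in the Fourier
expansion of $F|_kM$. Then $S/n$ is a period of $F|_kM$, so $\tr TS\in n\ZZ$.
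Moreover $\tr TS>0$, since $T$ is positive definite and $S\neq0$ is positive
semi-definite. Hence $\tr TS\ge n$. By (a), $F$ vanishes to order at least $n$
along every component of $D$. Consequently
$$
nK_X=(3n-k)\cL+(k\cL-nD)
$$
is the sum of a big class and an effective class, and $X$ is of general type.
\end{proof}

\begin{remark}
The change of modular form also avoids a difficulty in \cite{H2}. Claim 1 of
that paper places the product $F_0$ of $\mu=|\operatorname{PSL}(2,\ZZ/d)|$
translates of $\Delta_{10}$ in the $n\mu$-th power of the maximal ideal of
every boundary point. This would give order at least $n\mu$ along every ray of
a subdivided fan, which is too strong for rays of rank $2$. Indeed, for $d=17$
the form $F_0$ is, up to a constant, the $(\mu/18)$-th power of
$$
\Delta_{10}\sm u{17z}{17z}{17w}\prod_{b=0}^{16}\Delta_{10}\sm uzz{(w+b)/17}.
$$
Take the ray generated by $(u,z,w)=n(3,1,6)$. Both $\sm3{17}{17}{102}$ and
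$\sm{51}{17}{17}6$ are $\GL(2,\ZZ)$-equivalent to $\sm3{-1}{-1}6$, and
$T=\sm1{1/2}{1/2}1$ occurs in $\Delta_{10}$. So $F_0$ has order at most
$n(8+17\cdot\frac8{17})\mu/18=\frac89n\mu$ along this ray.
Theorem~\ref{A} shows that the statement of Hulek's theorem is not affected.
\end{remark}

\section{Ample canonical bundle}

We turn to Theorem~\ref{B}, so now $d=p$ is a prime not dividing $n$. For a
lattice $\Lambda\subset\QQ^4$ of rank $4$ with $\Lambda\subset\Lambda^\vee$ put
$$
\Gamma[\Lambda]=\{M\in\Sp(4,\QQ);\ \Lambda^\vee(M-\mathbf 1)\subset n\Lambda\}.
$$
Since $pL^\vee\subset L$ and $(n,p)=1$, we have
$\Gamma[L]=\Gamma^{\lev}_{1,p}(n)$.

Let $h$ be an isotropic plane and $v_1,v_2$ a basis of $h\cap\Lambda$. The
unipotent radical of the stabilizer of $h$ consists of the maps
$$
x\longmapsto x+\sum_{i,j}b_{ij}\langle x,v_i\rangle v_j,\qquad b_{ij}=b_{ji}.
$$
As $v_1,v_2$ extend to a basis of $\Lambda$, the map
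$x\mapsto(\langle x,v_1\rangle,\langle x,v_2\rangle)$ sends $\Lambda^\vee$ onto
$\ZZ^2$. So the lattice of $\Gamma[\Lambda]$ at $h$ is given by
$b_{ij}\in n\ZZ$. In these coordinates the Voronoi fan consists of the
$\GL(2,\ZZ)$-translates of the cone spanned by $\sm1000$, $\sm0001$, $\sm1111$,
together with their faces. Call the resulting compactification $X[\Lambda]$.
Then $X=X[L]$ is the variety of Theorem~\ref{B} (cf.\ \cite[Part I]{HKW}). We
note two consequences of this description.
\begin{enumerate}
\item[(i)] All cones are basic. For $n\ge3$ the group is neat, so $X[\Lambda]$
is smooth.
\item[(ii)] The lattice and the fan at $h$, and hence the chart $Y_h$, depend
only on $n$ and $h\cap\Lambda$.
\end{enumerate}
If $\Lambda=\Lambda^\vee$, a symplectic basis of $\Lambda$ identifies
$X[\Lambda]$ with the Voronoi compactification of $\cA_{1,1}(n)$. This variety
has ample canonical bundle for $n\ge5$ (\cite{Bo}, \cite[Corollary 0.3]{H1}).

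The group $L^\vee/L\cong(\ZZ/p)^2$ has $p+1$ subgroups of order $p$. Their
preimages $\Lambda$ are self-dual and satisfy
$\Gamma[L]\subset\Gamma[\Lambda]$. We thus obtain $p+1$ dominant rational maps
$\pi_\Lambda:X\dashrightarrow X[\Lambda]$.

\begin{lemma}\label{etale}
Let $n\ge3$. At every point $P\in X$, one of the maps $\pi_\Lambda$ is defined
and is a local isomorphism.
\end{lemma}

\begin{proof}
Choose $h$ such that $P$ lies in the image of $Y_h$. The image of
$h\cap L^\vee$ in $L^\vee/L$ is isotropic for the induced non-degenerate
$\QQ/\ZZ$-valued form, so it has order at most $p$. Take a subgroup $\Lambda/L$
of order $p$ which meets it trivially. Then $h\cap\Lambda=h\cap L$. By (ii),
$Y_h$ is a chart for both $X$ and $X[\Lambda]$, and $\pi_\Lambda$ is induced by
the identity of $Y_h$. The assertion now follows from (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $n\ge5$. Then $X$ is smooth by (i). Choose $m$ such that the bundles
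$mK_{X[\Lambda]}$ are very ample. Each $\pi_\Lambda$ is defined outside a
subset of codimension at least $2$, so $m$-canonical forms on $X[\Lambda]$ pull
back to regular $m$-canonical forms on $X$. By Lemma~\ref{etale} these forms
have no common zero and separate tangent vectors at every point. Hence $|mK_X|$
defines a finite morphism, and $K_X$ is ample.

Conversely, let $n\ge1$ and suppose that $X$ is smooth and $mK_X$ is very
ample. We may assume $n\mid m$. As in \cite{H2} we restrict to a modular curve
in the locus $z=0$ of products. The only non-trivial symplectic transformation
of $\HH_2$ fixing this locus pointwise is $z\mapsto-z$. So the ramification
divisor of $\rho:\HH_2\to X$ contains $\{z=0\}$ with multiplicity
$\varepsilon\le1$, and $\varepsilon=0$ if $n\ge3$. Choose $w_0$ such that the
curve $C=\{z=0,\ w=w_0\}$ lies in no other component of the ramification
divisor. For $s\in H^0(X,mK_X)$ write
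$$
\rho^*s=G_s\cdot(du\wedge dz\wedge dw)^m,\qquad
g_s(u)=(z^{-\varepsilon m}G_s)(u,0,w_0).
$$
The function $G_s$ is modular of weight $3m$. Hence $g_s$ is holomorphic and
transforms with weight $(3+\varepsilon)m$ under the principal congruence
subgroup of level $n$ of $\SL(2,\ZZ)$.

Every $A$ in the first factor of $H$ normalizes $\Gamma[L]$. By the
construction of $X$, the map $\rho\circ A$ therefore extends holomorphically to
$q=0$ in the coordinates $q=\ee(u/n)$, $z$, $w$. Since $du$ is a constant
multiple of $dq/q$, the function $G_s|_{3m}A$ is divisible by $q^m$. Thus $g_s$
vanishes to order at least $m$ in $q$ at every cusp, and $g_s/\eta^{24m/n}$ is
a holomorphic modular form of weight $(3+\varepsilon-12/n)m$.

As $mK_X$ is very ample, some quotient $g_s/g_{s'}=(s/s')\circ\rho|_C$ is not
constant. The weight must therefore be positive, that is
$$
3+\varepsilon>12/n.
$$
Since $\varepsilon\le1$, this gives $n\ge4$. But then $\varepsilon=0$, and so
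$n\ge5$.
\end{proof}

\end{document}
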